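\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{The growth of null splines with applications to Schoenberg's convergence problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the growth of splines of degree $2n-1$ that vanish at all their knots in terms of the zeros of the Zak transform of an exponential B-spline. As an application, we find the exact restriction on the local mesh ratio under which the $k$th derivatives of periodic interpolating splines converge uniformly for every $C^k$ function, provided that $|k-n+\frac12|\ge n/\sqrt6$. In particular, this settles the problem for the first derivative in every odd degree from five on, and for all non-middle derivatives of quintic splines.
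\end{abstract}

\section{Introduction}

The local mesh ratio of a strictly increasing sequence $\Delta=(t_i)_{i\in\Z}$ is
\[
 \rho(\Delta)=\sup_{|i-j|=1}\frac{h_i}{h_j},\qquad h_i=t_{i+1}-t_i .
\]
Fix $n\ge2$. A \emph{spline} on the mesh $\Delta$ is a real $C^{2n-2}$ function on $(\inf t_i,\sup t_i)$ that is a polynomial of degree at most $2n-1$ on each $[t_i,t_{i+1}]$. The mesh is \emph{periodic} if $t_{i+N}=t_i+1$ for some $N$ and all $i$. In that case every $1$-periodic function $f$ agrees at the knots with a unique $1$-periodic spline $S_\Delta f$, see \cite{ANW}.

In 1963 Schoenberg asked whether spline interpolants converge for every continuous function as the mesh is refined. They need not \cite{Nord}, and the problem became that of finding the mesh restrictions under which the interpolants and their derivatives do converge. Its history is surveyed in \cite{VS}. Let $0\le k\le 2n-1$. We call a number $\rho\ge1$ \emph{admissible for $k$} if
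\[
 \|(S_{\Delta_\nu}f)^{(k)}-f^{(k)}\|_\infty\to0
\]
for every $1$-periodic $f\in C^k(\R)$ and every sequence of periodic meshes with $\rho(\Delta_\nu)\le\rho$ whose largest step tends to zero.

Geometric meshes provide an obstruction. Let $\rho_k$ be the smallest root $\rho>1$ of
\begin{equation}\label{eq:rho}
 \sum_{l=0}^{2n-1}\binom{2n-1}{l}\frac{(-1)^l}{\rho^k+\rho^l}=0,
\end{equation}
with $\rho_k=\infty$ if there is none. The question is whether this is the only obstruction, that is, whether $\rho$ is admissible for $k$ exactly when $\rho<\rho_k$.

We recall the earlier results, disregarding differences in boundary conditions. For cubic splines and $k=0$, the threshold $\rho_0=(3+\sqrt5)/2$ is due to Marsden \cite{Marsden}, Zmatrakov \cite{Zmatrakov} and de Boor \cite{deBoor}. Friedland and Micchelli \cite{FM} obtained the threshold for $k=0$ in higher degrees from comparison theorems for products of oscillation matrices. Theirs is the closest earlier work. Volkov \cite{Volkov84} proved the divergence of the derivatives beyond the ratios given by geometric meshes. The two middle derivatives, $k=n$ and $k=n-1$, need no mesh restriction, by Shadrin's proof of de Boor's conjecture \cite{Shadrin} and Volkov's duality between the orders $k$ and $2n-1-k$ \cite{Volkov05}. To our knowledge, the sufficiency of $\rho<\rho_k$ has remained open for all $k\notin\{0,n-1,n,2n-1\}$, starting with the first derivative of quintic splines.

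Throughout the paper we write
\[
 \kappa=\bigl|k-n+\tfrac12\bigr| .
\]
Our main result, Theorem~\ref{thm:main}, answers the question affirmatively whenever
\begin{equation}\label{eq:range}
 \kappa\ge n/\sqrt6 .
\end{equation}
This includes all $k<n/2$ and their duals. For large $n$ it covers about $59\%$ of the orders of differentiation. It is not a complete solution: the orders with $\frac32\le\kappa<n/\sqrt6$ remain open, the first being $k=2$ in degree seven.

The proof reduces to a lower bound for the growth of \emph{null splines}, that is, splines that vanish at every knot. The slowest relevant growth rate is a quotient of the norms of two compound matrices. We compare the numerator with a geometric mesh by convexity, and the denominator by a correlation inequality.

Section~\ref{sec:prelim} collects the necessary facts on null splines and geometric meshes. Section~\ref{sec:products} proves the two comparisons, and Section~\ref{sec:growth} turns them into a uniqueness theorem for null splines. In Section~\ref{sec:zak} we verify the hypothesis of that theorem under \eqref{eq:range}. Section~\ref{sec:conv} contains the application to interpolation.

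\section{Preliminaries}\label{sec:prelim}

Put $d=2n-2$. For a $d\times d$ matrix $M$, we denote by $M^{[r]}$ the matrix of its $r\times r$ minors, with $M^{[0]}=1$. It represents the action of $M$ on $\bigwedge^r\R^d$, so $(MM')^{[r]}=M^{[r]}M'^{[r]}$. We use Euclidean norms and the associated operator norms.

\subsection{Transfer matrices}

The following description of null splines goes back to \cite{BdB}; see also \cite{FM}. To a null spline $s$ we attach the vectors $x_i\in\R^d$ given by
\[
 x_{i,j}=(-1)^i\,h_i^{\,j-n+1/2}\,\frac{s^{(j)}(t_i)}{j!},\qquad j=1,\dots,d .
\]
Since $s(t_i)=s(t_{i+1})=0$,
\begin{equation}\label{eq:piece}
 s(t_i+h_iy)=(-1)^ih_i^{\,n-1/2}\sum_{j=1}^d x_{i,j}\,(y^j-y^{2n-1}),\qquad 0\le y\le1 .
\end{equation}
Differentiation at $y=1$ gives
\begin{equation}\label{eq:rec}
 x_i=T(\gamma_i)x_{i-1},\qquad \gamma_i=\log(h_i/h_{i-1}),
\end{equation}
where
\[
 T(\gamma)=\diag\bigl(e^{(l-n+1/2)\gamma}\bigr)_{l=1}^d\,A,
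 \qquad A_{lj}=\binom{2n-1}{l}-\binom jl .
\]
Conversely, every solution of \eqref{eq:rec} defines a null spline through \eqref{eq:piece}.

A matrix is totally nonnegative if all its minors are nonnegative. We use two classical facts about a nonsingular totally nonnegative $d\times d$ matrix, see \cite{Pinkus}.
\begin{enumerate}
\item[(a)] It is a product of bidiagonal matrices with nonnegative entries (Loewner and Whitney).
\item[(b)] If its entries are positive, then its eigenvalues are positive and simple, and all minors of its $d$th power are positive (Gantmacher and Krein).
\end{enumerate}
Both apply to $A$ and to $T(\gamma)$. Indeed, $A_{lj}=\sum_{q=j}^d\binom{q}{l-1}>0$. Thus $A$ is the product of the matrix $\bigl(\binom q{l-1}\bigr)_{l,q=1}^d$ and a triangular matrix of ones. The second factor is nonsingular and totally nonnegative. The first is totally nonnegative as a submatrix of Pascal's matrix, and it is nonsingular because its $l$th row is a polynomial in $q$ of degree exactly $l-1$.

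Positive diagonal factors do not affect which terms vanish in the Cauchy--Binet formula. Hence (b) also shows that all minors of any product $T(\gamma_d)\cdots T(\gamma_1)$ are positive.

\subsection{Geometric meshes and the Zak transform}

Let $\mu_j=j-\frac12$ for $j=1,\dots,n$. For $\gamma\in\R$, let $B_\gamma$ be the convolution of the $2n$ functions $e^{\pm\mu_j\gamma x}\chi_{[-1/2,1/2]}(x)$. This exponential B-spline is even, is supported on $[-n,n]$, and satisfies $B_{-\gamma}=B_\gamma$. Consider the $C^{2n-2}$ functions $u$ that are annihilated between consecutive integers by $\prod_j(D^2-\mu_j^2\gamma^2)$. They are exactly the series $\sum_jc_jB_\gamma(\cdot-j)$, and the coefficients are unique \cite{Micchelli}. The substitution
\begin{equation}\label{eq:subst}
 s(t(x))=e^{(n-1/2)\gamma x}u(x),\qquad t(x)=\int_0^xe^{\gamma y}\,dy,
\end{equation}
identifies these functions with the splines on the geometric mesh $t_i=t(i)$, for which all $\gamma_i$ equal $\gamma$.

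We need the Zak transform of $B_\gamma$ at the origin, written as a Laurent polynomial:
\[
 E_\gamma(z)=\sum_{|j|\le n-1}B_\gamma(j)z^j=E_\gamma(1/z).
\]
On $[-n,-n+1]$, the function $B_\gamma$ solves the differential equation above with initial values $0,\dots,0,1$. Therefore
\begin{equation}\label{eq:lead}
 B_\gamma(n-1)=\frac1{(2n-1)!}\Bigl(\frac{\sinh(\gamma/2)}{\gamma/2}\Bigr)^{2n-1}.
\end{equation}
For $\gamma>0$, Poisson summation gives
\begin{equation}\label{eq:poisson}
 E_\gamma(e^{i\theta})=\prod_{j=1}^n(2\cosh\mu_j\gamma-2\cos\theta)\sum_{m\in\Z}W(\theta+2\pi m),
 \qquad W(\xi)=\prod_{j=1}^n\frac1{\xi^2+\mu_j^2\gamma^2},
\end{equation}
for all complex $\theta$ for which no term has a pole.

\begin{lemma}\label{lem:spectrum}
The eigenvalues of $T(\gamma)$ are $e^{\pm\Lambda_r(\gamma)}$, $r=1,\dots,n-1$, where $\Lambda_1>\dots>\Lambda_{n-1}>0$ are even real-analytic functions. Moreover,
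\begin{equation}\label{eq:factor}
 E_\gamma(z)=B_\gamma(n-1)\prod_{r=1}^{n-1}\bigl(z+z^{-1}+2\cosh\Lambda_r(\gamma)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
An eigenvector with eigenvalue $\lambda$ gives a solution $x_i=\lambda^ix_0$ of \eqref{eq:rec} on the geometric mesh. By \eqref{eq:piece} and \eqref{eq:subst}, the corresponding function $u$ satisfies $u(x+1)=-\lambda u(x)$. It is therefore a nonzero multiple of $\sum_j(-\lambda)^jB_\gamma(\cdot-j)$, and $u(0)=0$ gives $E_\gamma(-\lambda)=0$.

The $d$ distinct positive eigenvalues thus account for all zeros of $E_\gamma$. They are permuted by $\lambda\mapsto1/\lambda$, and since $d$ is even, none of them equals $1$. This proves \eqref{eq:factor}. Simple eigenvalues depend analytically on $\gamma$, and evenness follows from $E_{-\gamma}=E_\gamma$.
\end{proof}

For $0\le r\le n-1$ we put
\[
 \phi_r=\Lambda_1+\dots+\Lambda_r ,\qquad \phi_0=0.
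\]
The eigenvalues of $T(\gamma)^{[r]}$ are positive, and the largest is $e^{\phi_r(\gamma)}$. Hence
\begin{equation}\label{eq:trace}
 e^{N\phi_r(\gamma)}\le\tr\bigl(T(\gamma)^N\bigr)^{[r]}\le\binom dr e^{N\phi_r(\gamma)} .
\end{equation}

\begin{lemma}\label{lem:critical}
The number $g_\kappa:=\log\rho_k$ is the smallest $\gamma>0$ with $E_\gamma(-e^{\kappa\gamma})=0$, or $\infty$ if there is none. For $0\le\gamma<g_\kappa$ we have $\Lambda_{n-1}(\gamma)>\kappa\gamma$ and $E_\gamma(-e^{\kappa\gamma})>0$.
\end{lemma}

\begin{proof}
Let $\gamma>0$ and $\rho=e^\gamma$. By partial fractions, $W(\xi)$ is a nonzero constant multiple of
\[
 \sum_{l=0}^{2n-1}\binom{2n-1}l\frac{(-1)^l}{i\xi-(l-n+\frac12)\gamma}.
\]
Insert this in \eqref{eq:poisson} with $e^{i\theta}=-\rho^{k-n+1/2}$. Use the symmetrically summed series $\sum_m(w+2\pi im)^{-1}=e^w/(e^w-1)-\frac12$, where now $e^w=-\rho^{k-l}$. The constants $-\frac12$ cancel, so $E_\gamma(-e^{\kappa\gamma})=E_\gamma(-\rho^{k-n+1/2})$ is a nonzero multiple of the left side of \eqref{eq:rho}. The last assertion follows from \eqref{eq:factor}, the inequality $\Lambda_{n-1}(0)>0$, and continuity.
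\end{proof}

\section{Products of transfer matrices}\label{sec:products}

In this section $0\le r\le n-1$ is fixed. For $\boldsymbol\gamma=(\gamma_1,\dots,\gamma_N)\in\R^N$ we write
\[
 \Pi_N=T(\gamma_N)\cdots T(\gamma_1),\qquad
 \Phi_N(\boldsymbol\gamma)=\tr\Pi_N^{[r]},\qquad
 \bar\gamma=\frac1N\sum_{i=1}^N\gamma_i .
\]
The symbols $\vee$ and $\wedge$ denote coordinatewise maximum and minimum in this section.

We use the four functions theorem of Ahlswede and Daykin \cite{AD}. It states that if nonnegative functions on a finite distributive lattice satisfy $f_1(p)f_2(q)\le f_3(p\vee q)f_4(p\wedge q)$ for all $p,q$, then $\sum f_1\sum f_2\le\sum f_3\sum f_4$. The convexity in the next lemma is Kingman's argument \cite{Kingman}. Related lattice inequalities for minors appear in \cite{Skandera}.

\begin{lemma}\label{lem:super}
The function $\log\Phi_N$ is convex and invariant under cyclic shifts of its variables. Moreover,
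\begin{equation}\label{eq:super}
 \Phi_N(\boldsymbol\gamma)\,\Phi_N(\boldsymbol\gamma')\le
 \Phi_N(\boldsymbol\gamma\vee\boldsymbol\gamma')\,\Phi_N(\boldsymbol\gamma\wedge\boldsymbol\gamma') .
\end{equation}
\end{lemma}

\begin{proof}
Cyclic invariance is a property of the trace. By (a), we may write $A=J_M\cdots J_1$ with nonnegative bidiagonal factors. Put $J_{\tau+M}=J_\tau$. A bidiagonal matrix $J$ satisfies $J(a,b)J(a',b')=0$ whenever $a<a'$ and $b>b'$. This has two consequences. First, every minor of $J$ is the product of the diagonal entries of the corresponding submatrix. Second,
\begin{equation}\label{eq:tp2}
 J(a,b)J(a',b')\le J(a\vee a',b\vee b')\,J(a\wedge a',b\wedge b')
\end{equation}
for all indices.

Let $\mathcal P$ be the set of integer arrays $p=(p_{\tau,\nu})$, indexed by $\tau\in\Z/NM\Z$ and $\nu=1,\dots,r$, such that $1\le p_{\tau,1}<\dots<p_{\tau,r}\le d$. It is closed under $\vee$ and $\wedge$, so it is a distributive lattice. By the Cauchy--Binet formula, $\Phi_N(\boldsymbol\gamma)=\sum_{p\in\mathcal P}w_{\boldsymbol\gamma}(p)$, where
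\[
 w_{\boldsymbol\gamma}(p)=\prod_{\tau=1}^{NM}\prod_{\nu=1}^rJ_\tau(p_{\tau,\nu},p_{\tau-1,\nu})\,
 \prod_{i=1}^N\prod_{\nu=1}^re^{\gamma_i(p_{iM,\nu}-n+1/2)} .
\]
Thus $\Phi_N$ is a sum of exponentials of linear forms with nonnegative coefficients. It is not zero by \eqref{eq:trace}, so its logarithm is convex.

For real numbers we have
\[
 \gamma y+\gamma'y'\le(\gamma\vee\gamma')(y\vee y')+(\gamma\wedge\gamma')(y\wedge y').
\]
Together with \eqref{eq:tp2}, this gives, factor by factor,
\[
 w_{\boldsymbol\gamma}(p)\,w_{\boldsymbol\gamma'}(q)\le
 w_{\boldsymbol\gamma\vee\boldsymbol\gamma'}(p\vee q)\,w_{\boldsymbol\gamma\wedge\boldsymbol\gamma'}(p\wedge q).
\]
Now \eqref{eq:super} follows from the four functions theorem.
\end{proof}

By \eqref{eq:trace}, $\phi_r(\gamma)=\lim_N N^{-1}\log\Phi_N(\gamma,\dots,\gamma)$. In particular, $\phi_r$ is convex.

\begin{proposition}\label{prop:compare}
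Let $g\ge0$. There are constants $c,C>0$, depending only on $n$ and $g$, such that
\[
 c\,e^{N\phi_r(\bar\gamma)}\le\bigl\|\Pi_N^{[r]}\bigr\|\le C\,e^{N\phi_r(g)}
\]
for all $N\ge1$ and all $\boldsymbol\gamma\in[-g,g]^N$.
\end{proposition}

\begin{proof}
\emph{Lower bound.} The average of the cyclic shifts of $\boldsymbol\gamma$ is $(\bar\gamma,\dots,\bar\gamma)$. Lemma~\ref{lem:super} and \eqref{eq:trace} therefore give
\[
 \binom dr\bigl\|\Pi_N^{[r]}\bigr\|\ge\Phi_N(\boldsymbol\gamma)\ge\Phi_N(\bar\gamma,\dots,\bar\gamma)\ge e^{N\phi_r(\bar\gamma)} .
\]

\emph{Upper bound.} By convexity, $\Phi_N$ attains its maximum over $[-g,g]^N$ at a vertex. All cyclic shifts of this vertex are maximizers. By \eqref{eq:super}, the set of maximizers is closed under $\vee$; compare \cite{Topkis}. The coordinatewise maximum of all cyclic shifts of a vertex is $\pm(g,\dots,g)$. Since $\phi_r$ is even, we obtain
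\begin{equation}\label{eq:upper}
 \Phi_N(\boldsymbol\gamma)\le\binom dre^{N\phi_r(g)},\qquad\boldsymbol\gamma\in[-g,g]^N .
\end{equation}
The entries of $(A^d)^{[r]}$ are positive and those of $\Pi_N^{[r]}$ are nonnegative. Hence, with $C'$ depending only on $n$,
\[
 \bigl\|\Pi_N^{[r]}\bigr\|\le C'\tr(A^d\Pi_N)^{[r]}=C'\,\Phi_{N+d}(\boldsymbol\gamma,0,\dots,0).
\]
It remains to apply \eqref{eq:upper} with $N+d$ in place of $N$.
\end{proof}

\section{The growth of null splines}\label{sec:growth}

We now combine the lower bound for $r=n-1$ with the upper bound for $r=n-2$. We shall also use the remainder formula for polynomial interpolation: if $f$ vanishes at $t_i,\dots,t_{i+k-1}$, then
\begin{equation}\label{eq:remainder}
 |f(t)|\le\frac{\|f^{(k)}\|_\infty}{k!}\prod_{l=0}^{k-1}|t-t_{i+l}| .
\end{equation}

\begin{theorem}\label{thm:liouville}
Let $g\ge0$, and suppose that for some $\alpha\ge\kappa$
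\begin{equation}\label{eq:criterion}
 \Lambda_{n-1}(g)>\alpha g\qquad\text{and}\qquad\phi_{n-1}'(g)\le\alpha .
\end{equation}
If $\rho(\Delta)\le e^g$, then the only null spline on $\Delta$ with bounded $k$th derivative is zero.
\end{theorem}

\begin{proof}
Suppose that $s\ne0$ is such a spline. Constants in this proof may depend on $s$ and $\Delta$, but not on $N$. By \eqref{eq:remainder}, $|s|\le Ch_N^k$ on $[t_N,t_{N+1}]$. Since $h_N=h_0e^{N\bar\gamma}$, formula \eqref{eq:piece} gives
\begin{equation}\label{eq:above}
 \|x_N\|\le Ch_N^{\,k-n+1/2}\le Ce^{\alpha N|\bar\gamma|},\qquad N\ge1 .
\end{equation}

The matrices $T(\gamma)$ are invertible, so $x_0\ne0$. Assign arbitrary signs to the zero entries of $x_0$. The numbers of sign changes in $(x_{0,j})_j$ and $((-1)^jx_{0,j})_j$ then add up to $d-1=2n-3$, so one of them is at most $n-2$. Reflecting $s$ and $\Delta$ about $t_0$ interchanges the two sign patterns and preserves the hypotheses. We may therefore assume that $x_0$ has at most $n-2$ sign changes.

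Split $\{1,\dots,d\}$ into $n-1$ nonempty consecutive blocks, on each of which $x_0$ does not change sign. Then $x_0$ is a linear combination of nonzero nonnegative vectors $v_1,\dots,v_{n-1}$ supported on the respective blocks. The exterior product $\omega=v_1\wedge\dots\wedge v_{n-1}$ is nonzero and has nonnegative coordinates. Since $x_0$ lies in the span of the $v_\nu$, we also have $\omega=x_0\wedge\eta$ for some $\eta\in\bigwedge^{n-2}\R^d$.

The entries of $\Pi_d^{[n-1]}$ are positive. Thus $\Pi_d^{[n-1]}\omega\ge c\,\Pi_d^{[n-1]}\mathbf 1$ coordinatewise, where $\mathbf 1$ is the vector of ones and $c>0$. Multiplication by nonnegative matrices preserves this inequality. Hence, for $N\ge d$,
\[
 c\,\bigl\|\Pi_N^{[n-1]}\bigr\|\le\bigl\|\Pi_N^{[n-1]}\omega\bigr\|
 =\bigl\|x_N\wedge\Pi_N^{[n-2]}\eta\bigr\|
 \le\|x_N\|\,\bigl\|\Pi_N^{[n-2]}\bigr\|\,\|\eta\| .
\]
Proposition~\ref{prop:compare} now yields
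\[
 \|x_N\|\ge c\exp\bigl(N\phi_{n-1}(\bar\gamma)-N\phi_{n-2}(g)\bigr).
\]
The function $\phi_{n-1}$ is even and convex, and $|\bar\gamma|\le g$. The second condition in \eqref{eq:criterion} therefore gives $\phi_{n-1}(\bar\gamma)\ge\phi_{n-1}(g)-\alpha(g-|\bar\gamma|)$. Consequently,
\[
 \|x_N\|\ge c\,e^{\alpha N|\bar\gamma|}\,e^{N(\Lambda_{n-1}(g)-\alpha g)} .
\]
By the first condition in \eqref{eq:criterion}, this contradicts \eqref{eq:above} for large $N$.
\end{proof}

For $\alpha=\kappa$, the first condition holds for every $g<g_\kappa$ by Lemma~\ref{lem:critical}. It remains to check the second one up to $g=g_\kappa$.

\section{The Zak transform near the critical ratio}\label{sec:zak}

We first locate $g_\kappa$ and then estimate the slope of $\phi_{n-1}$. Put
\[
 V=\sum_{j=1}^n\mu_j^2=\frac{n^3}3\Bigl(1-\frac1{4n^2}\Bigr),\qquad
 c_n=1+\frac2{n^2},\qquad \hat g=\frac{c_n\pi^2}{4n\kappa}.
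\]
Since $\kappa-\frac12$ is an integer, condition \eqref{eq:range} implies
\begin{equation}\label{eq:cases}
 \kappa\ge\tfrac n2,\quad c_n\le\tfrac{11}9\quad\text{if }3\le n\le5,
 \qquad\qquad
 \kappa\ge\tfrac52,\quad c_n\le\tfrac{19}{18}\quad\text{if }n\ge6 .
\end{equation}

\begin{lemma}\label{lem:location}
If $n\ge3$ and \eqref{eq:range} holds, then $\pi^2/(4n\kappa)<g_\kappa<\hat g$.
\end{lemma}

\begin{proof}
Let $l$ run through the $2n$ consecutive integers $\kappa\pm\mu_j$, and put $y_l=l\gamma/\pi$. Take $\theta=\pi-i\kappa\gamma$ in \eqref{eq:poisson} and combine complex conjugate terms. This shows that $E_\gamma(-e^{\kappa\gamma})$ is a positive multiple of
\begin{equation}\label{eq:cos}
 \sum_{m=1,3,5,\dots}\frac{\cos\Theta_m}{Q_m},\qquad
 \Theta_m=\sum_l\arctan\frac{y_l}m,\qquad Q_m=\prod_l\sqrt{m^2+y_l^2}.
\end{equation}
We have
\[
 \sum_l l=2n\kappa,\qquad\sum_l l^2=2n\kappa^2+2V,\qquad
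 \sum_l l^3=2n\kappa^3+6\kappa V\le2n\kappa(\kappa^2+n^2).
\]
In a sum of an odd function of $l$, each negative $l$ cancels against $-l$. We may thus estimate $\Theta_m$ by the inequalities $y-y^3/3\le\arctan y\le y$, valid for $y\ge0$.

If $0<\gamma\le\pi^2/(4n\kappa)$, then $0\le\Theta_m\le\pi/(2m)$, so \eqref{eq:cos} is positive. This proves the lower bound.

Now let $\gamma=\hat g$. Then $\Theta_1\le c_n\pi/2<\pi$ and
\[
 \Theta_1\ge\frac\pi2\Bigl(1+\frac{2-\delta}{n^2}\Bigr),\qquad
 \delta=\frac{c_n^3\pi^2}{48}\Bigl(1+\frac{n^2}{\kappa^2}\Bigr).
\]
By \eqref{eq:cases}, $\delta\le5(\frac{11}9)^3\frac{\pi^2}{48}<1.9$ if $n\le5$, and $\delta\le7(\frac{19}{18})^3\frac{\pi^2}{48}<1.9$ if $n\ge6$. Hence
\[
 -\cos\Theta_1\ge\sin\frac{\pi}{20n^2}\ge\frac1{10n^2}.
\]
On the other hand, $Q_m\ge m^{2n}$ and
\[
 \log Q_1\le\frac12\sum_ly_l^2\le\frac{c_n^2\pi^2}{16n}\Bigl(1+\frac{n^2}{3\kappa^2}\Bigr)
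 \le\frac{3c_n^2\pi^2}{16n}<1 .
\]
Since $\sum_{m=3,5,\dots}(3/m)^6<1.1$, it follows that
\[
 \sum_{m=3,5,\dots}\frac{Q_1}{Q_m}<3\cdot9^{-n}<\frac1{10n^2}.
\]
So \eqref{eq:cos} is negative at $\hat g$, and Lemma~\ref{lem:critical} gives $g_\kappa<\hat g$.
\end{proof}

\begin{lemma}\label{lem:slope}
Let $\gamma>0$ and $0<\beta<1$ satisfy $V\gamma^2\le(n-1)\pi^2\beta^2$. Then
\[
 \phi_{n-1}'(\gamma)\le\frac{2V\gamma}{\pi^2}(1+\varepsilon)-\frac{(2n-1)\gamma}{12}\Bigl(1-\frac{\gamma^2}{60}\Bigr),
\]
where
\[
 \varepsilon=\frac1{2n(2n-1)(1-\beta)^2}+\frac12\Bigl(\frac{1+8\beta^2}9\Bigr)^{n-1}.
\]
\end{lemma}

\begin{proof}
The mean of $\log(2\cosh y\pm2\cos\theta)$ over a period is $|y|$. Comparing \eqref{eq:poisson} and \eqref{eq:factor}, we find
\[
 \phi_{n-1}(\gamma)=\gamma\sum_j\mu_j+\frac1{2\pi}\int_{-\pi}^\pi\log\sum_mW(\theta+2\pi m)\,d\theta-\log B_\gamma(n-1).
\]
Define
\[
 F(\xi)=-\partial_\gamma\log W(\xi)=\sum_j\frac{2\mu_j^2\gamma}{\xi^2+\mu_j^2\gamma^2},
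 \qquad L(\xi)=\frac{W(\xi)}{\sum_mW(\xi+2\pi m)}.
\]
With $\xi_m=\theta+2\pi m$, the $\gamma$-derivative of the integrand is
\[
 -F(\theta)+\sum_{m\ne0}L(\xi_m)\bigl(F(\theta)-F(\xi_m)\bigr).
\]
Also $\int_0^\infty F=\pi\sum_j\mu_j$. Using \eqref{eq:lead}, and writing $\theta=\dist(\xi,2\pi\Z)$ from now on, we obtain
\begin{equation}\label{eq:slope}
 \phi_{n-1}'(\gamma)=\frac1\pi\int_\pi^\infty F
 +\frac1\pi\int_\pi^\infty L(\xi)\bigl(F(\theta)-F(\xi)\bigr)\,d\xi
 -(2n-1)\Bigl(\frac12\coth\frac\gamma2-\frac1\gamma\Bigr).
\end{equation}
The first term is at most $2V\gamma/\pi^2$, because $F(\xi)\le2V\gamma/\xi^2$. For the last term we use
\[
 \frac12\coth\frac\gamma2-\frac1\gamma=\sum_{m\ge1}\frac{2\gamma}{4\pi^2m^2+\gamma^2}\ge\frac\gamma{12}-\frac{\gamma^3}{720}.
\]

For the middle term, let $\xi\ge\pi$ and $v=\theta/\xi\in[0,1]$. Then $L(\xi)\le W(\xi)/W(\theta)=\prod_jq_j$, where
\[
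 q_j=\frac{\theta^2+\mu_j^2\gamma^2}{\xi^2+\mu_j^2\gamma^2}\le v^2+(1-v^2)\frac{\mu_j^2\gamma^2}{\pi^2}.
\]
The $j$th summand of $F(\theta)-F(\xi)$, multiplied by $q_j$, is at most $2\mu_j^2\gamma(1-v^2)/\xi^2$. By the inequality of arithmetic and geometric means, the product of the other $n-1$ factors is at most $(v^2+(1-v^2)\beta^2)^{n-1}$. So the middle term of \eqref{eq:slope} is at most $2V\gamma/\pi^2$ times
\[
 \pi\int_\pi^\infty\bigl(v^2+(1-v^2)\beta^2\bigr)^{n-1}(1-v^2)\,\frac{d\xi}{\xi^2}.
\]
On $[\pi,2\pi]$ we have $v=2\pi/\xi-1$. By convexity, $\sqrt{v^2+(1-v^2)\beta^2}\le\beta+(1-\beta)v$. This interval therefore contributes at most
\[
 \int_0^1\bigl(\beta+(1-\beta)v\bigr)^{2n-2}(1-v)\,dv\le\frac1{2n(2n-1)(1-\beta)^2}.
\]
On $[2\pi,\infty)$ we have $v\le1/3$, which gives the second summand of $\varepsilon$.
\end{proof}

\begin{proposition}\label{prop:slope}
If \eqref{eq:range} holds, then $g_\kappa<\infty$ and $\phi_{n-1}'(g)\le\kappa$ for $0\le g\le g_\kappa$.
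\end{proposition}

\begin{proof}
If $n=2$, then $\kappa=\frac32$, and the trace of $T(\gamma)$ gives $\cosh\Lambda_1=2\cosh(\gamma/2)$. Hence $\phi_1'=\Lambda_1'<\frac12$, and both assertions follow.

Let $n\ge3$. By Lemma~\ref{lem:location} and convexity, it suffices to show that $\phi_{n-1}'(\hat g)\le\kappa$. We apply Lemma~\ref{lem:slope}, noting that
\begin{equation}\label{eq:beta}
 \frac{V\hat g^2}{(n-1)\pi^2}\le\frac{n\,c_n^2\pi^2}{48(n-1)\kappa^2},
 \qquad\frac{2n^3\hat g}{3\pi^2}=\frac{c_nn^2}{6\kappa}.
\end{equation}

\emph{Case 1: $3\le n\le5$.} By \eqref{eq:cases}, the first quantity in \eqref{eq:beta} is less than $\frac14$. We take $\beta=\frac12$, which gives $\varepsilon\le\frac2{15}+\frac1{18}<\frac15$. Since $n\le2\kappa$,
\[
 \phi_{n-1}'(\hat g)\le\frac65\cdot\frac{c_nn^2}{6\kappa}\le\frac45\cdot\frac{11}9\,\kappa<\kappa .
\]

\emph{Case 2: $n\ge6$.} Now the first quantity in \eqref{eq:beta} is less than $\frac1{16}$, and $\hat g<\frac15$. With $\beta=\frac14$ we get
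\[
 n^2\varepsilon\le\frac{16}{33}+\frac{n^2}2\,6^{1-n}<\frac12,
 \qquad
 \frac{\pi^2(2n-1)}{8n}\Bigl(1-\frac{\hat g^2}{60}\Bigr)>\frac94 .
\]
Therefore
\[
 \phi_{n-1}'(\hat g)\le\frac{c_nn^2}{6\kappa}
 \Bigl[\Bigl(1-\frac1{4n^2}\Bigr)\Bigl(1+\frac1{2n^2}\Bigr)-\frac9{4n^2}\Bigr]
 \le\frac{n^2}{6\kappa}\Bigl(1+\frac2{n^2}\Bigr)\Bigl(1-\frac2{n^2}\Bigr),
\]
which is less than $\kappa$ by \eqref{eq:range}.
\end{proof}

\section{The convergence of interpolating splines}\label{sec:conv}

We can now determine the admissible mesh ratios. The new part of the following theorem is the sufficiency. The necessity is essentially Volkov's result \cite{Volkov84}, and we include a short proof that also covers $\rho=\rho_k$.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $0\le k\le2n-1$, and suppose that $|k-n+\frac12|\ge n/\sqrt6$. Then $\rho_k<\infty$, and a number $\rho\ge1$ is admissible for $k$ if and only if $\rho<\rho_k$.
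\end{theorem}

\begin{proof}
Finiteness is part of Proposition~\ref{prop:slope}.

\emph{Sufficiency.} Let $\rho<\rho_k$. By Lemma~\ref{lem:critical} and Proposition~\ref{prop:slope}, Theorem~\ref{thm:liouville} applies with $g=\log\rho$ and $\alpha=\kappa$. We claim that there is a constant $K$ such that
\begin{equation}\label{eq:stable}
 \|(S_\Delta f)^{(k)}\|_\infty\le K\|f^{(k)}\|_\infty
\end{equation}
for all $1$-periodic $f\in C^k(\R)$ and all periodic meshes with $\rho(\Delta)\le\rho$.

Otherwise there are meshes $\Delta_\nu=(t_i^\nu)$ and functions $f_\nu$ whose interpolants $s_\nu$ satisfy $\|s_\nu^{(k)}\|_\infty=1$, while $\|f_\nu^{(k)}\|_\infty\to0$. Number the knots so that the supremum of $|s_\nu^{(k)}|$ over $(t_0^\nu,t_1^\nu)$ is $1$. Periodicity is no longer needed. Make an affine change of variable so that $t_0^\nu=0$ and $t_1^\nu=1$, and multiply both functions by a constant so that the two norms are unchanged. Finally, subtract from both the polynomial of degree less than $k$ that interpolates them at $t_0^\nu,\dots,t_{k-1}^\nu$.

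The steps satisfy $\rho^{-|i|}\le h_i^\nu\le\rho^{|i|}$. For each fixed $i$, inequality \eqref{eq:remainder} shows that $s_\nu$ is bounded on $[t_i^\nu,t_{i+1}^\nu]$ uniformly in $\nu$, and that $s_\nu(t_i^\nu)=f_\nu(t_i^\nu)\to0$. Along a diagonal subsequence, all knots and all polynomial pieces converge. The limit is a null spline $s$ on a mesh of local ratio at most $\rho$, and $\|s^{(k)}\|_\infty=1$. This contradicts Theorem~\ref{thm:liouville} and proves \eqref{eq:stable}.

Since $S_\Delta$ reproduces periodic splines, \eqref{eq:stable} gives
\[
 \|(S_\Delta f-f)^{(k)}\|_\infty\le(1+K)\,\|f^{(k)}-\sigma^{(k)}\|_\infty
\]
for every $1$-periodic spline $\sigma$ on $\Delta$. Let $N_i$ be the B-splines of degree $2n-1-k$ on $\Delta$, normalized to sum to one, with $N_i$ supported on $[t_i,t_{i+2n-k}]$. The function $q=\sum_if^{(k)}(t_i)N_i$ converges uniformly to $f^{(k)}$ as the largest step tends to zero. If $k=0$, take $\sigma=q$. If $k\ge1$, then $f^{(k)}$ has mean zero, so the mean of $q$ tends to zero. In this case take for $\sigma$ a periodic $k$-fold primitive of $q$ minus its mean. Hence $\rho$ is admissible.

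\emph{Necessity.} It suffices to show that $\rho=\rho_k$ is not admissible. Put $\gamma=\log\rho$. The function $b(t)=t^{n-1/2}B_\gamma(\gamma^{-1}\log t)$ is a spline on the mesh $(\rho^i)_{i\in\Z}$, supported on $[\rho^{-n},\rho^n]$. By Lemma~\ref{lem:critical}, $E_\gamma(-\rho^{k-n+1/2})=0$. Therefore
\[
 s(t)=\sum_{j\in\Z}(-\rho^k)^j\,b(\rho^{-j}t)
\]
is a nonzero null spline. It is not a polynomial, so $s^{(k)}\not\equiv0$.

For a positive integer $M$, let $w_j=\max(1-|j|/M,0)$ and
\[
 s_M(t)=\sum_jw_j(-\rho^k)^j\,b(\rho^{-j}t).
\]
Each polynomial piece of $s_M$ converges to that of $s$, so $\liminf_M\|s_M^{(k)}\|_\infty>0$. Since $s(\rho^i)=0$,
\[
 |s_M(\rho^i)|=\Bigl|\sum_{|j-i|<n}(w_j-w_i)(-\rho^k)^j\,b(\rho^{i-j})\Bigr|\le\frac{C\rho^{ik}}M .
\]
Choose a smooth function $\psi$ with $\psi(1)=1$ and support in $(\rho^{-1/2},\rho^{1/2})$. Then $f_M(t)=\sum_is_M(\rho^i)\psi(\rho^{-i}t)$ agrees with $s_M$ at the knots, and $\|f_M^{(k)}\|_\infty\le C/M$.

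Both functions are supported in the interior of $[\rho^{-M-n},\rho^{M+n}]$. Reflect the knots of this interval about its right endpoint, and extend both functions by zero to the reflected interval. Then extend everything periodically and rescale to period $1/M$. This gives periodic meshes $\Delta_M$ with local ratio $\rho$ and steps at most $1/M$. For the rescaled functions,
\[
 S_{\Delta_M}f_M=s_M,\qquad\|s_M^{(k)}\|_\infty\big/\|f_M^{(k)}\|_\infty\to\infty .
\]
Since $f_M$ is $1$-periodic and vanishes on an interval, its lower derivatives are bounded by $\|f_M^{(k)}\|_\infty$. The uniform boundedness principle now gives a $1$-periodic $f\in C^k(\R)$ for which $\|(S_{\Delta_M}f)^{(k)}\|_\infty$ is unbounded.
\end{proof}

For $k=1$, condition \eqref{eq:range} holds for all $n\ge3$. For $n=3$, it holds for $k=0,1,4,5$. Together with Lemmas~\ref{lem:critical} and~\ref{lem:location}, this gives the following.

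\begin{corollary}
\begin{enumerate}
\item[(i)] For every $n\ge3$, a number $\rho\ge1$ is admissible for the first derivative if and only if $\rho<\rho_1$. Moreover,
\[
 \frac{\pi^2}{2n(2n-3)}<\log\rho_1<\Bigl(1+\frac2{n^2}\Bigr)\frac{\pi^2}{2n(2n-3)} .
\]
\item[(ii)] For quintic splines, $\rho$ is admissible for $k=0,5$ if and only if $\rho<\rho_0\approx1.4164$. It is admissible for $k=1,4$ if and only if $\rho<\rho_1\approx1.8535$.
\end{enumerate}
\end{corollary}

\begin{remark}
For $\frac32\le\kappa<n/\sqrt6$ we obtain only bounds. The necessity proof uses \eqref{eq:range} only to know that $\rho_k$ is finite, so no $\rho\ge\rho_k$ is admissible. In the other direction, let $k_0$ be the largest order below $n$ that satisfies \eqref{eq:range}. Applying Theorem~\ref{thm:liouville} with $\alpha=n-\frac12-k_0$ in the sufficiency proof shows that every $\rho<\rho_{k_0}$ is admissible for $k$. We do not know whether all ratios between $\rho_{k_0}$ and $\rho_k$ are admissible.
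\end{remark}

\end{document}
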